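\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage{tcolorbox}
\tcbuselibrary{breakable}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Bal}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand\step[1]{\medskip\noindent\textbullet~\emph{\textbf{#1.}}~}
\newtcolorbox{example}[1]{breakable,fonttitle=\bfseries,title=Example: {#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The radial projection of harmonic measure]{Prescribing the radial projection \\ of harmonic measure in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the measures on the unit sphere that are radial projections of the harmonic measure of a star-shaped set in $\R^n$, $n\ge3$. They are the probability measures with bounded spherical potential, and the projection determines the harmonic measure up to dilation. We also solve the problem when the pole $P$ differs from the center of projection $Q$. As an application, we classify the bounded Lipschitz domains whose harmonic measure at $P$ is the solid angle seen from $Q$. There is exactly one for each geometric mean radius greater than $|P-Q|\exp(1+\frac12+\dots+\frac1{n-2})$, there are no others, and the large ones are convex. This answers the question of whether a convex domain with this property exists in $\R^3$.
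\end{abstract}

\maketitle

\section{Introduction and Main results}

Nevanlinna \cite{Ne21} characterized the conformal maps $f$ of the unit disk onto star-shaped domains by the condition $\operatorname{Re}(zf'/f)>0$. Together with the Herglotz formula, this shows that $\arg f(e^{it})$ can be any nondecreasing function of total increase $2\pi$, and that it determines $f$ up to a positive factor, see \cite[Chapter 3]{Po92}. One can state the result without conformal maps. Every probability measure on the circle is the radial projection of the harmonic measure of a star-shaped domain, and this domain is unique up to dilation. In this form the problem makes sense in every dimension, but the classical solution is confined to the plane.

A concrete question of this kind is posed in \cite{KTH}. There are smooth convex plane domains containing two \emph{distinct} points $P,Q$ such that the harmonic measure of each boundary arc at $P$ equals the normalized angle that the arc subtends at $Q$. Problem 3 of \cite{KTH}, listed there as unsolved, asks for a description of all such domains, and whether there is a convex example in $\R^3$. Since the solid angle is the kernel of the double layer potential, the question is related to the inverse problem studied by Ebenfelt, Khavinson and Shapiro \cite{EKS01}.

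Several neighboring problems are well understood. Aleksandrov \cite{Al42} prescribed the radial projection of the curvature measure of a convex body. Jerison \cite{Je91} prescribed the image of the harmonic measure of a convex domain under the Gauss map. In the plane, Gross \cite{Gr19} and Boudabra and Markowsky \cite{BM20} used conformal maps to prescribe the projection of harmonic measure onto a line. To our knowledge, the radial projection of harmonic measure has not been characterized in any dimension $n\ge3$.

In this paper, we give such a characterization for an arbitrary pole, and use it to answer both parts of the question in \cite{KTH}. The proof rests on a variational formula of Hadamard type: the Green's function we seek is the derivative, under dilations, of the solution of a single obstacle problem. Integrating along a symmetry to produce an obstacle problem is Baiocchi's device for the dam problem \cite{Ba72}. Differentiating an equilibrium problem in a parameter to recover an unweighted potential is an idea of Buyarov and Rakhmanov \cite{BR99}. In probabilistic terms, our sets are analogues of Root's barriers \cite{Ro69}, with the distance to the origin in place of time.

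\subsection{Basic setup}

Throughout, $n\ge3$ unless stated otherwise. Let $\Sp$ be the unit sphere of $\R^n$, with area $|\Sp|$ and normalized surface measure $\sigma$. We write $\hat x=x/|x|$. The \emph{radial projection} $\hat\omega$ of a measure $\omega$ is its image under $x\mapsto\hat x$.

By a \emph{star-shaped set} we mean a Borel set $\Omega\subset\R^n$ that contains a neighborhood of $0$, has nonpolar complement, and satisfies $t\Omega\subset\Omega$ for $0<t\le1$. It may be unbounded. For an interior point $P$ of $\Omega$, the harmonic measure $\omega_\Omega^P$ is the law of Brownian motion from $P$ at the time it first hits $\R^n\setminus\Omega$. The Green's function and the \emph{mean logarithmic radius} are
\[
G_\Omega(x,P)=|x-P|^{2-n}-\int|x-z|^{2-n}\,d\omega_\Omega^P(z),
\qquad
\ell_\Omega^P=\int\log|z|\,d\omega_\Omega^P(z).
\]
By Lemma~\ref{lem:exit} below, $\omega_\Omega^P$ has mass one and $\ell_\Omega^P$ is finite.

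The \emph{spherical potential} of a measure $\mu$ on $\Sp$ is
\begin{equation}\label{eq:k}
V^\mu(\theta)=\int k(\theta,\eta)\,d\mu(\eta),\qquad
k(\theta,\eta)=\int_0^\infty\Big(|r\theta-\eta|^{2-n}-\mathbf 1_{r<1}\Big)\frac{dr}{r}.
\end{equation}
The kernel $k$ is bounded below and continuous off the diagonal. For $n=3$ it equals $\log(4/|\theta-\eta|^2)$. For $n\ge4$ it is comparable to $|\theta-\eta|^{3-n}$ near the diagonal. When $V^\mu$ is bounded, we set
\[
\ell_*(P,\mu)=\log|P|+\sup_{\theta\in\Sp}\big(V^\mu(\theta)-k(\theta,\hat P)\big)\quad(P\ne0),
\qquad \ell_*(0,\mu)=-\infty.
\]

\subsection{Main results}

We begin with the case where the pole is the center of projection.

\begin{thm}[\textbf{Radial projections of harmonic measure}]\label{thm:center}
A probability measure $\mu$ on $\Sp$ equals $\hat\omega_\Omega^0$ for some star-shaped set $\Omega$ if and only if $V^\mu$ is bounded. In this case $\mu$ determines $\omega_\Omega^0$ up to dilation.
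\end{thm}

Replacing $\Omega$ by $t\Omega$ preserves $\hat\omega_\Omega^0$ and adds $\log t$ to $\ell_\Omega^0$. Hence Theorem~\ref{thm:center} is the case $P=0$ of the following result.

\begin{thm}[\textbf{Existence, uniqueness and regularity for any pole}]\label{thm:main}
Let $P\in\R^n$, $\ell\in\R$, and let $\mu$ be a probability measure on $\Sp$. There is a star-shaped set $\Omega$, with $P$ in its interior, such that
\begin{equation}\label{eq:problem}
\hat\omega_\Omega^P=\mu,\qquad \ell_\Omega^P=\ell
\end{equation}
if and only if $V^\mu$ is bounded and $\ell>\ell_*(P,\mu)$. In this case the following hold.
\begin{itemize}
\item[(i)] All solutions have the same harmonic measure and Green's function with pole $P$. Two open solutions differ by a polar set.
\item[(ii)] If $V^\mu$ is continuous, there is an open solution.
\item[(iii)] If $\mu=f\sigma$ with $f$ positive and Lipschitz, there is a solution
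\[
\Omega=\{r\theta:\theta\in\Sp,\ 0\le r<R(\theta)\}
\]
with $R:\Sp\to(0,\infty)$ Lipschitz. If $f$ is also $C^\infty$ or real analytic, then so is $R$.
\end{itemize}
\end{thm}

\begin{rem}[Comparison with the plane]
In the plane every probability measure occurs. In $\R^3$ the condition is that the logarithmic potential of $\mu$ be bounded, which excludes atoms. Singular measures are still allowed. For instance, if $\mu(B(\theta,r))\le Cr^s$ for all $\theta,r$ and some $s>n-3$, then $V^\mu$ is continuous and (ii) applies.
\end{rem}

We now turn to the question in \cite{KTH}. Let $\Omega$ be a bounded Lipschitz domain with outer normal $\nu$, and let $P,Q\in\Omega$. The harmonic measure at $P$ is the \emph{solid angle from $Q$} if
\begin{equation}\label{eq:solid}
d\omega_\Omega^P(x)=\frac{(x-Q)\cdot\nu(x)}{|\Sp|\,|x-Q|^n}\,dS(x)\qquad\text{on }\partial\Omega.
\end{equation}
After a translation we may take $Q=0$. Write $H_m=1+\frac12+\dots+\frac1m$, with $H_0=0$.

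\begin{thm}[\textbf{Harmonic measure as a solid angle}]\label{thm:solid}
Let $Q=0$ and $P\ne0$. The bounded Lipschitz domains that contain $P,Q$ and satisfy \eqref{eq:solid} form a one-parameter family
\[
\Omega_\rho=\{r\theta:0\le r<R_\rho(\theta)\},\qquad \rho>e^{H_{n-2}}|P|,
\]
where $\log\rho=\int\log R_\rho\,d\sigma$. They have the following properties.
\begin{itemize}
\item[(i)] The function $R_\rho$ is positive, real analytic, invariant under orthogonal maps fixing $P$, and nondecreasing in $\rho$.
\item[(ii)] As $\rho\to\infty$, we have $R_\rho(\theta)=\rho+nP\cdot\theta+O(1/\rho)$ in $C^2(\Sp)$. In particular, $\Omega_\rho$ is strictly convex for all large $\rho$.
\item[(iii)] If $\rho$ is close enough to $e^{H_{n-2}}|P|$, then $\Omega_\rho$ is not convex.
\end{itemize}
\end{thm}

\begin{rem}
No assumption on the topology of the domain is made in Theorem~\ref{thm:solid}. In $\R^3$ the admissible range is $\rho>e|P-Q|$. The planar classification is elementary, and is given at the end of Section~\ref{sec:solid}. There the convex members of the family can be listed explicitly. For $n\ge3$ we do not determine the exact set of $\rho$ for which $\Omega_\rho$ is convex.
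\end{rem}

\section{Balayage and the spherical kernel}

This section collects the potential theory that we need and transfers the problem to a bounded set by inversion.

\subsection{Balayage}

Write $U^\lambda(y)=\int|y-z|^{2-n}d\lambda(z)$, so that $-\Delta U^\lambda=(n-2)|\Sp|\lambda$. Let $v\ge0$ be superharmonic in $\R^n$ and let $E$ be a Borel set. The balayage $\Bal^Ev$ is the lower semicontinuous regularization of the infimum of the nonnegative superharmonic functions that majorize $v$ on $E$. Let $E^r$ be the set of points of $\R^n$ that are regular for $E$. We use the following classical facts, see \cite{Do84}.

\begin{itemize}
\item[(B1)] The function $\Bal^Ev$ is superharmonic, is at most $v$, and equals $v$ on $E^r$. It is additive in $v$ and monotone in $v|_E$. The set $E\setminus E^r$ is polar.
\item[(B2)] If $E$ is bounded, then $\Bal^Ev$ is the potential of a measure carried by $E^r$.
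\item[(B3)] Two superharmonic functions that agree on $E$ agree on $E^r$. An inequality between two superharmonic functions that holds almost everywhere holds everywhere.
\item[(B4)] (Domination principle.) If $U^\lambda<\infty$ and $U^\lambda\le v$ hold $\lambda$-almost everywhere, then $U^\lambda\le v$ everywhere.
\item[(B5)] Balayage commutes with dilations. For $0\notin E$, it also commutes with the Kelvin transform $v\mapsto|y|^{2-n}v(y^*)$, where $y^*=y/|y|^2$.
\item[(B6)] The balayage of $|\cdot-P|^{2-n}$ onto $E$ is the potential of the hitting distribution of $E$ for Brownian motion from $P$.
\end{itemize}

\begin{lem}\label{lem:exit}
If $P$ is an interior point of a star-shaped set $\Omega$, then $\omega_\Omega^P$ is a probability measure and $\log|z|$ is integrable with respect to it.
\end{lem}

\begin{proof}
For some $b>0$, the complement of $\Omega$ contains a nonpolar compact set $F\subset\{2b\le|z|\le4b\}$. From any point with $|z|\le b$, Brownian motion hits $F$ before leaving $B(0,8b)$ with probability at least some $q>0$. The sets $8^jF$, $j\ge0$, also lie outside $\Omega$. By scaling and the strong Markov property, the probability of leaving $B(0,8^jb)$ before hitting $\R^n\setminus\Omega$ is $O((1-q)^j)$. Since $\omega_\Omega^P$ has no mass near $0$, both assertions follow.
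\end{proof}

\subsection{The spherical kernel}

\begin{lem}\label{lem:kernel}
\textup{(i)} We have $V^\sigma=1/(n-2)$ and $\min_\theta k(\theta,\eta)=k(-\eta,\eta)=-H_{n-3}$.

\textup{(ii)} If $\mu\ne\mu'$ are probability measures with bounded spherical potentials, then
\[
\int(V^{\mu'}-V^\mu)\,d(\mu'-\mu)>0.
\]
\end{lem}

\begin{proof}
The value of $V^\sigma$ follows from $\int|r\theta-\eta|^{2-n}d\sigma(\eta)=\min(1,r^{2-n})$. The kernel increases with $c=\theta\cdot\eta$, so its minimum is $J_{n-2}$, where
\[
J_m=\int_0^\infty\big((1+r)^{-m}-\mathbf 1_{r<1}\big)\frac{dr}r.
\]
Since $J_1=0$ and $J_{m+1}-J_m=-1/m$, we obtain (i).

For (ii), apply the binomial series to
\[
|r\theta-\eta|^{2-n}=(1+r^2)^{1-n/2}\Big(1-\frac{2rc}{1+r^2}\Big)^{1-n/2}.
\]
Integration in $r$ gives $k=\sum_{j\ge0}b_jc^j$ for $|c|<1$, with $b_j>0$ for $j\ge1$. Measures with bounded potential have no atoms, so the set $|c|=1$ is negligible. Moreover, $\sum_{j\ge1}b_j|c|^j\le k(\theta,\eta)+k(-\theta,\eta)+C$, which is integrable with respect to $(\mu+\mu')^{\otimes2}$. The integral in (ii) therefore equals
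\[
\sum_{j\ge1}b_j\Big|\int\theta^{\otimes j}\,d(\mu'-\mu)(\theta)\Big|^2.
\]
This vanishes only if all moments of $\mu$ and $\mu'$ agree.
\end{proof}

\subsection{Inversion}\label{sub:inv}

Fix $P$. The Kelvin transform of $|\cdot-P|^{2-n}$ is
\[
h(y)=\big(1-2P\cdot y+|P|^2|y|^2\big)^{1-n/2}.
\]
It is positive and superharmonic, and $h(0)=1$. If $P=0$, then $h\equiv1$. Otherwise $h$ has its only pole at $P^*$. We put $L=\{tP^*:t\ge1\}$, which is a closed polar set. When $P=0$, we put $L=\varnothing$ and disregard all conditions involving $P^*$.

To a star-shaped set $\Omega$ with $P$ in its interior we attach
\begin{equation}\label{eq:E}
E=\{z^*:z\notin\Omega\}.
\end{equation}
The sets obtained in this way are exactly the bounded nonpolar Borel sets $E\subset\R^n\setminus\{0\}$ such that $P^*\notin\overline E$ and $sE\subset E$ for $0<s\le1$. For such a set we also have $sE^r=(sE)^r\subset E^r$.

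Let $\omega^*$ be the image of $\omega_\Omega^P$ under inversion. By (B5) and (B6),
\begin{equation}\label{eq:u}
u(y):=\Bal^Eh(y)=\int|z|^{n-2}|y-z|^{2-n}\,d\omega^*(z),
\end{equation}
and the Kelvin transform of the Green's function is
\begin{equation}\label{eq:g}
g(y):=h(y)-u(y)=|y|^{2-n}G_\Omega(y^*,P)\ge0.
\end{equation}
By (B1) and (B2), $g$ vanishes on $E^r$ and $\omega^*$ is carried by $E^r\setminus\{0\}$. Since $E$ is bounded and $h$ is bounded on $E$, we have
\begin{equation}\label{eq:ubound}
u(y)\le C\min(1,|y|^{2-n}).
\end{equation}
The interior of $\Omega$ is connected, so $G_\Omega(\cdot,P)$ is positive there by the minimum principle.

\section{Radial integrals of the Green's function}

In this section we express a radial integral of the Green's function in terms of the data in \eqref{eq:problem}. This gives the necessity and uniqueness assertions of Theorem~\ref{thm:main}.

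\subsection{The obstacle}

Let $\mu$ be a probability measure with bounded potential, and let $\ell\in\R$. For $y\ne0$, define
\[
\psi_1(y)=V^\mu(\hat y)-\log|y|,\qquad
\psi_2(y)=\int_0^1\big(h(sy)-1\big)\frac{ds}s,
\]
and
\[
\psi\equiv\psi_{\mu,\ell}=\psi_1-\psi_2-\ell.
\]
A change of variable in \eqref{eq:k} gives
\begin{equation}\label{eq:psi1}
\psi_1(y)=\int_\Sp\int_0^\infty\big(|sy-\eta|^{2-n}-\mathbf 1_{s<1}\big)\frac{ds}s\,d\mu(\eta).
\end{equation}
The integrands defining $\psi_1$ and $\psi_2$ are superharmonic in $y$. Their negative parts are at most $Cs|y|\mathbf 1_{s<1}$. By Fatou's lemma and Fubini's theorem, both functions are superharmonic in $\R^n$, with $\psi_1(0)=\infty$ and $\psi_2(0)=0$. The function $\psi_2$ is harmonic off $L$ and infinite on $L$. Substituting $r=1/s$ in \eqref{eq:psi1}, we find
\begin{equation}\label{eq:riesz}
-\Delta\psi_1=(n-2)|\Sp|\,\mathfrak m,\qquad d\mathfrak m(r\eta)=r^{n-3}\,dr\,d\mu(\eta).
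\end{equation}

Under dilations, the obstacle changes by a positive superharmonic function:
\begin{equation}\label{eq:scale}
\psi(sy)=\psi(y)+h_s(y),\qquad h_s(y):=\int_s^1h(ty)\frac{dt}t,
\end{equation}
for $0<s<1$ and $y\notin L\cup\{0\}$. Finally, if $P\ne0$, then $h(y)=\big||P|y-\hat P\big|^{2-n}$. Comparison with \eqref{eq:k} gives
\begin{equation}\label{eq:infty}
\psi(r\theta)=\log|P|+V^\mu(\theta)-k(\theta,\hat P)-\ell+O(r^{2-n}),\qquad r\to\infty,
\end{equation}
uniformly in $\theta$. Both sides are $-\infty$ when $\theta=\hat P$.

\subsection{The radial identity}

\begin{prop}\label{prop:identity}
Let $\Omega$ be a star-shaped set with $P$ in its interior. Put $\mu=\hat\omega_\Omega^P$ and $\ell=\ell_\Omega^P$, and define
\[
Y_\Omega(y)=\int_1^\infty u(sy)\frac{ds}s.
\]
Then $V^\mu$ is bounded, and
\begin{equation}\label{eq:identity}
Y_\Omega(y)-\psi_{\mu,\ell}(y)=\int_0^1g(sy)\frac{ds}s,\qquad y\ne0.
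\end{equation}
In particular $Y_\Omega\ge\psi_{\mu,\ell}$, with equality on $E^r\setminus\{0\}$. Furthermore, $Y_\Omega$ is finite off the origin, and is the potential of a measure $\lambda\le\mathfrak m$ carried by $E^r\setminus\{0\}$.
\end{prop}

\begin{proof}
For $z\ne0$, scaling in \eqref{eq:k} gives
\[
k(\theta,\hat z)=\int_0^\infty\Big(|z|^{n-2}|r\theta-z|^{2-n}-\mathbf 1_{r<|z|}\Big)\frac{dr}r.
\]
The negative part of the bracket is at most $(n-2)(r/|z|)\mathbf 1_{r<|z|}$, which has integral $n-2$ against $dr/r$. We add the identity $\log|z|=\int_0^\infty(\mathbf 1_{r<|z|}-\mathbf 1_{r<1})\,dr/r$ and integrate with respect to $\omega^*$. By Lemma~\ref{lem:exit}, the negative part of the resulting integrand is integrable. Fubini's theorem and \eqref{eq:u} then yield
\begin{equation}\label{eq:Vformula}
V^\mu(\theta)-\ell=\int_0^\infty\big(u(r\theta)-\mathbf 1_{r<1}\big)\frac{dr}r.
\end{equation}
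Near $r=0$ we have $u(r\theta)\le h(r\theta)\le1+Cr$. Together with \eqref{eq:ubound}, this bounds the integral of the positive part uniformly in $\theta$. Thus $V^\mu$ is bounded and \eqref{eq:Vformula} converges absolutely.

Substituting $r=s|y|$ and $\theta=\hat y$ in \eqref{eq:Vformula}, we obtain
\[
\psi_1(y)-\ell=Y_\Omega(y)+\int_0^1\big(u(sy)-1\big)\frac{ds}s.
\]
Subtracting $\psi_2$ proves \eqref{eq:identity}. If $y\in E^r$, then $sy\in E^r$ for $0<s\le1$, so the right-hand side of \eqref{eq:identity} vanishes.

Finiteness of $Y_\Omega$ off the origin follows from \eqref{eq:ubound}. Inserting \eqref{eq:u} in its definition and substituting $r=|z|/s$, we find $Y_\Omega=U^\lambda$ with
\[
\lambda(A)=\int\!\!\int_0^{|z|}\mathbf 1_A(r\hat z)\,r^{n-3}\,dr\,d\omega^*(z).
\]
This measure is at most $\mathfrak m$ because $\omega^*$ projects to $\mu$. It is carried by $E^r\setminus\{0\}$ because $\omega^*$ is, and $sE^r\subset E^r$.
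\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: necessity and part \textup{(i)}]
Let $\Omega$ solve \eqref{eq:problem}. By Proposition~\ref{prop:identity}, $V^\mu$ is bounded. Suppose that $P\ne0$, and let $y\to\infty$ along a ray in \eqref{eq:identity}. By \eqref{eq:g} and \eqref{eq:infty},
\begin{equation}\label{eq:ray}
\int_0^\infty G_\Omega(r\theta,P)\,r^{n-3}\,dr=\ell-\log|P|-V^\mu(\theta)+k(\theta,\hat P).
\end{equation}
Since $G_\Omega(\cdot,P)$ has a positive lower bound near $0$, the left-hand side has a positive lower bound independent of $\theta$. Hence $\ell>\ell_*(P,\mu)$. For $P=0$ this condition is empty.

Now let $\Omega_1,\Omega_2$ be two solutions, and write $Y_{\Omega_1}=U^{\lambda_1}$. Proposition~\ref{prop:identity} shows that $Y_{\Omega_1}=\psi\le Y_{\Omega_2}$ holds $\lambda_1$-almost everywhere. By (B4) and symmetry, $Y_{\Omega_1}=Y_{\Omega_2}$. Differentiating along rays, we see that the two functions \eqref{eq:u} agree almost everywhere, hence everywhere. The Green's functions and harmonic measures therefore agree. If $\Omega$ is open, then $G_\Omega(\cdot,P)$ is positive in $\Omega$ and, by (B1), vanishes outside $\Omega$ except on a polar set. This proves (i).
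\end{proof}

\section{The obstacle problem and its variation under dilations}

In this section we complete the proof of Theorem~\ref{thm:main}. We assume that $V^\mu$ is bounded and $\ell>\ell_*(P,\mu)$, and we write $\psi=\psi_{\mu,\ell}$.

\subsection{The contact set}

The set $\{\psi>0\}$ contains a punctured neighborhood of $0$. It is bounded: this is clear for $P=0$, and follows from \eqref{eq:infty} otherwise. Its closure omits $P^*$, since $\psi_2$ is lower semicontinuous and $\psi_2(P^*)=\infty$.

\begin{lem}\label{lem:obstacle}
There is a potential $Y=U^\lambda$ of finite energy such that
\[
0<Y\le C|y|^{2-n},\qquad Y\ge\psi\quad\text{on }\R^n\setminus\{0\},
\]
and $\lambda$ is carried by $E:=\{y\ne0:Y(y)=\psi(y)\}$. Moreover, $E^r\setminus\{0\}\subset E$, and for $0<s<1$,
\begin{equation}\label{eq:shift}
Y(sy)\le Y(y)+h_s(y),\qquad sE\subset E.
\end{equation}
\end{lem}

\begin{proof}
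We first check that $\psi^+=\max(\psi,0)$ belongs to $H^1(\R^n)$. Locally bounded superharmonic functions are quasi-continuous and lie in $H^1_{\mathrm{loc}}$. This applies to $\psi_1$ off the origin. Its gradient is homogeneous of degree $-1$ and $n\ge3$, so $\psi_1\in H^1_{\mathrm{loc}}(\R^n)$. On any fixed ball, $\psi^+=(\psi_1-\min(\psi_2,M)-\ell)^+$ for large $M$. Since $\psi^+$ has bounded support, it is a quasi-continuous element of $H^1(\R^n)$.

Let $Y$ minimize the Dirichlet integral among functions $v\in\dot H^1(\R^n)$ with $v\ge\psi^+$ outside a polar set. Then $\int\nabla Y\cdot\nabla(v-Y)\ge0$ for all such $v$. In particular $-\Delta Y\ge0$. Hence $Y=U^\lambda$ for a measure $\lambda$ of finite energy, which charges no polar set, and
\[
\int\nabla Y\cdot\nabla v=(n-2)|\Sp|\int v\,d\lambda
\]
for quasi-continuous $v\in\dot H^1(\R^n)$, see \cite[Chapter 2]{FOT11}. Taking $v=\psi^+$ in the variational inequality gives $\int(\psi^+-Y)\,d\lambda\ge0$. Thus $Y=\psi^+$ holds $\lambda$-almost everywhere.

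Since $\psi^+\not\equiv0$, we have $\lambda\ne0$, and so $Y>0$ everywhere. It follows that $\lambda$ is carried by $E$. The upper bound for $Y$ follows from $\psi^+\le C|y|^{2-n}$ and (B4). Applying (B3) to $Y+\psi_2$ and $\psi_1-\ell$, we get $Y\ge\psi$ at every $y\ne0$, and $E^r\setminus\{0\}\subset E$.

The function $Y(s\,\cdot)$ is the potential of a measure of finite energy carried by $s^{-1}E$. On $s^{-1}E\setminus L$, formula \eqref{eq:scale} gives $Y(sy)=\psi(y)+h_s(y)\le Y(y)+h_s(y)$. By (B4) the inequality holds everywhere. If $y\in E$, it reads $Y(sy)\le\psi(sy)$, so $sy\in E$.
\end{proof}

The Borel set $E$ lies in $\{\psi>0\}$, and it is nonpolar because it carries $\lambda$. By Subsection~\ref{sub:inv}, it corresponds through \eqref{eq:E} to a star-shaped set $\Omega$ with $P$ in its interior. We show that this set solves \eqref{eq:problem}.

\subsection{The variational formula}

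The next formula requires no regularity of the contact set.

\begin{prop}\label{prop:variation}
With $u=\Bal^Eh$, we have $-y\cdot\nabla Y=u$ in the sense of distributions. Consequently $Y=Y_\Omega$.
\end{prop}

\begin{proof}
Write $Y_s=Y(s\,\cdot)$ for $0<s<1$. By (B4), $\Bal^EY=Y$, and hence $\Bal^{s^{-1}E}Y_s=Y_s$. Since $sE\subset E$, formula \eqref{eq:scale} gives $Y_s=Y+h_s$ on $E$. Using (B1) and \eqref{eq:shift}, we obtain
\begin{align*}
Y+\Bal^Eh_s&=\Bal^E(Y+h_s)=\Bal^EY_s\le Y_s,\\
Y_s&=\Bal^{s^{-1}E}Y_s\le\Bal^{s^{-1}E}(Y+h_s)\le Y+\Bal^{s^{-1}E}h_s.
\end{align*}
The function $h$ is continuous and positive near $\overline E$. Given $\varepsilon>0$, for $s$ close to $1$ we therefore have
\[
(1-\varepsilon)h(y)\le\frac{h_s(y)}{\log(1/s)}\le(1+\varepsilon)h(sy),\qquad y\in s^{-1}E\supset E.
\]
By (B5), the balayage of $h(s\,\cdot)$ onto $s^{-1}E$ is $u(s\,\cdot)$. It follows that
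\[
(1-\varepsilon)u(y)\le\frac{Y(sy)-Y(y)}{\log(1/s)}\le(1+\varepsilon)u(sy),\qquad y\ne0.
\]
As $s\uparrow1$, we have $u(s\,\cdot)\to u$ in $L^1_{\mathrm{loc}}$, and the first assertion follows.

By definition, $Y_\Omega$ satisfies the same equation. Thus $Y-Y_\Omega$ is invariant under dilations as a distribution. It tends to zero at infinity, so it vanishes almost everywhere. By (B3), $Y=Y_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: existence and part \textup{(ii)}]
Put $\mu'=\hat\omega_\Omega^P$ and $\ell'=\ell_\Omega^P$. By Proposition~\ref{prop:identity}, the function
\[
D=V^{\mu'}-V^\mu-\ell'+\ell
\]
is bounded on $\Sp$. Since $Y=Y_\Omega$, formula \eqref{eq:identity} for the data $(\mu',\ell')$ gives
\[
Y(r\theta)-\psi(r\theta)=D(\theta)+\int_0^rg(t\theta)\frac{dt}t.
\]
The left-hand side is nonnegative, and is finite for small $r$. Letting $r\to0$ shows that $D\ge0$. If $r\theta\in E^r\setminus\{0\}\subset E$, both the left-hand side and the integral vanish, so $D(\theta)=0$. Since $\omega^*$ is carried by $E^r\setminus\{0\}$, we conclude that $D=0$ holds $\mu'$-almost everywhere. Therefore
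\[
\int(V^{\mu'}-V^\mu)\,d(\mu'-\mu)=\int D\,d(\mu'-\mu)=-\int D\,d\mu\le0.
\]
Lemma~\ref{lem:kernel} gives $\mu'=\mu$. Then $D$ is the constant $\ell-\ell'$, which must be zero. This proves existence.

If $V^\mu$ is continuous, then $Y-\psi$ is lower semicontinuous off the origin. Hence $E=\{Y-\psi\le0\}$ is closed in $\R^n\setminus\{0\}$, and $\Omega$ is open.
\end{proof}

\subsection{Regularity of the boundary}

We use the following theorem of Caffarelli \cite{Ca77} and Kinderlehrer and Nirenberg \cite{KN77}. Suppose that $W\ge0$ solves $\Delta W=F\mathbf 1_{W>0}$, where $F$ is positive and $C^\infty$ (resp., real analytic). Then $\partial\{W>0\}$ is a $C^\infty$ (resp., real analytic) hypersurface near each of its points at which $\{W=0\}$ has positive lower Lebesgue density. We verify the density condition by comparing directional derivatives, a method that goes back to Alt \cite{Alt77}.

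\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Since $f$ is bounded, $V^\mu$ is continuous. Thus $\Omega$ is open and $E\cup\{0\}$ is compact. Put $W=Y-\psi\ge0$.

\step{The equation for $W$}
We have $\lambda\le\mathfrak m$ by Propositions~\ref{prop:identity} and~\ref{prop:variation}. By \eqref{eq:riesz}, $|\Delta W|\le C|y|^{-2}$ off $L\cup\{0\}$. There $W$ belongs to $W^{2,p}_{\mathrm{loc}}$ for every $p<\infty$, and in particular to $C^1$. Hence $\nabla W=0$ on $E$, and $\Delta W=0$ almost everywhere on $E$. Since $\lambda$ is carried by $E$,
\begin{equation}\label{eq:obst}
\Delta W=(n-2)f(\hat y)\,|y|^{-2}\,\mathbf 1_{W>0}\qquad\text{off }L\cup\{0\}.
\end{equation}
By \eqref{eq:identity}, $W$ is nondecreasing along rays, and $y\cdot\nabla W=g$ off $E\cup L\cup\{0\}$. In particular $W$ is bounded near $0$. The interior gradient estimate on the balls $B(y,|y|/2)$ then shows that $|y||\nabla W|$ is bounded near $0$.

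\step{Rotations are controlled by dilations}
Choose a bounded open set $O\supset E\cup\{0\}$ with $\overline O\cap L=\varnothing$. Let $A$ be an antisymmetric matrix of operator norm at most one, and let $X=(Ay)\cdot\nabla$. Put $M=\operatorname{Lip}(f)/\min f$. Since $X$ commutes with $\Delta$, equation \eqref{eq:obst} shows that
\[
v=C_0\,g-XW-MW
\]
is superharmonic in $O\setminus(E\cup\{0\})$, for any constant $C_0$.

The function $g$ is positive and continuous on $\partial O$. We can therefore fix $C_0>0$, independently of $A$, so that $v\ge0$ on $\partial O$. At points of $E$ we have $\liminf v\ge0$. Near the origin, which is polar, $v$ is bounded below. The minimum principle gives $v\ge0$, and hence
\[
XW\le C_0\,y\cdot\nabla W\qquad\text{in }O\setminus\{0\}.
\]

\step{The radial function}
By the last inequality, $W$ is nonincreasing along the curve $\tau\mapsto e^{-C_0\tau}e^{\tau A}y$ as long as the curve stays in $O$. If $y\in E$, the curve therefore remains in $E$ for all $\tau\ge0$. Taking for $A$ the generators of plane rotations, we find
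\[
r\theta\in E\quad\Longrightarrow\quad re^{-C_0\dist_\Sp(\theta,\theta')}\theta'\in E\quad\text{for all }\theta'\in\Sp.
\]
Since $E$ is nonempty and bounded, it has the form $\{r\theta:0<r\le1/R(\theta)\}$ with $\log R$ Lipschitz. This is the asserted form of $\Omega$.

In particular, $E$ has positive lower density at each of its nonzero boundary points. If $f$ is $C^\infty$ or real analytic, the theorem quoted above applies to \eqref{eq:obst}, and $\partial\Omega$ is a hypersurface of the same class. It is transversal to the rays because $\log R$ is Lipschitz. Hence $R$ belongs to that class too.
\end{proof}

\section{Harmonic measure and solid angles}\label{sec:solid}

We now specialize to $\mu=\sigma$. The classification follows from Theorem~\ref{thm:main}, and the shape of the large domains from Hadamard's variational formula at the ball.

\begin{proof}[Proof of Theorem~\ref{thm:solid}]
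By Lemma~\ref{lem:kernel},
\[
\ell_*(P,\sigma)=\log|P|+\frac1{n-2}+H_{n-3}=\log|P|+H_{n-2}.
\]
For $\rho>e^{H_{n-2}}|P|$, let $\Omega_\rho$ be the solution constructed above for $\mu=\sigma$ and $\ell=\log\rho$. Its radial function $R_\rho$ is positive and real analytic. Radial projection is a diffeomorphism of $\partial\Omega_\rho$ onto $\Sp$, and it maps both sides of \eqref{eq:solid} to $\sigma$. Hence \eqref{eq:solid} holds, and $\int\log R_\rho\,d\sigma=\ell=\log\rho$.

\step{There are no other domains}
Let $\Omega$ be a bounded Lipschitz domain that contains $0$ and $P$ and satisfies \eqref{eq:solid}. Then $x\cdot\nu\ge0$ almost everywhere on $\partial\Omega$, that is, $x\cdot\nabla\mathbf 1_\Omega\le0$ as a distribution. Thus $t\Omega\setminus\Omega$ has measure zero for $0<t<1$. Since $\Omega$ is the interior of its closure, $t\Omega\subset\Omega$.

For $\phi\in C^\infty(\Sp)$, the field $\phi(\hat x)x/|x|^n$ is divergence free off the origin. The divergence theorem and \eqref{eq:solid} give $\hat\omega_\Omega^P=\sigma$. By Theorem~\ref{thm:main}, the number $\rho=\exp\ell_\Omega^P$ exceeds $e^{H_{n-2}}|P|$, and $\Omega$ differs from $\Omega_\rho$ by a polar set. The two domains then have the same closure, so they coincide.

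\step{Proof of \textup{(i)}}
The symmetry follows from uniqueness. For monotonicity, let $\ell<\ell'$, and let $Y,Y'$ be the corresponding potentials of Lemma~\ref{lem:obstacle}, with contact sets $E,E'$. On $E$ we have $Y=\psi_{\sigma,\ell}\le Y'+\ell'-\ell$, and by (B4) the inequality $Y\le Y'+\ell'-\ell$ holds everywhere. On $E'$ it gives $Y\le\psi_{\sigma,\ell}$. Hence $E'\subset E$, and $\Omega_\rho$ increases with $\rho$.

\step{Proof of \textup{(ii)}}
Fix $0<\alpha<1$, and let $C^{j,\alpha}_0$ be the space of functions in $C^{j,\alpha}(\Sp)$ with mean zero. For small $\phi\in C^{2,\alpha}_0$ and small $p\in\R^n$, let $G$ be the Green's function of $\{r\theta:r<e^{\phi(\theta)}\}$ with pole $p$. The radial projection of the harmonic measure at $p$ has density $1+\mathcal F(\phi,p)$ with respect to $\sigma$, where
\[
\mathcal F(\phi,p)(\theta)=\frac{e^{(n-1)\phi(\theta)}\sqrt{1+|\nabla_\Sp\phi(\theta)|^2}}{n-2}\,\big|\nabla G(e^{\phi(\theta)}\theta)\big|-1.
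\]

The map $\mathcal F$ is smooth near $(0,0)$, with values in $C^{1,\alpha}_0$. To see this, extend $\phi$ by a bounded linear operator to a $C^{2,\alpha}$ function $\tilde\phi$ on the closed unit ball, and pull back by $x\mapsto e^{\tilde\phi(x)}x$. The harmonic part of $G$ then solves a linear Dirichlet problem on the ball, whose coefficients and boundary data depend smoothly on $(\phi,p)$. By Schauder theory \cite[Chapter 6]{GT01}, so does its solution in $C^{2,\alpha}$.

At $(0,0)$ we have $G=|x|^{2-n}-1$ and $\mathcal F=0$. Differentiating the boundary condition gives Hadamard's formula: the variation of $G$ in the direction $\phi$ is $n-2$ times the harmonic extension of $\phi$. The variation in $p$ is read off from the Poisson kernel $(1-|p|^2)/|\theta-p|^n$. Together they give
\[
D\mathcal F(0,0)(\phi,p)=-\Lambda\phi+n\,p\cdot\theta,
\]
where $\Lambda$ is the Dirichlet-to-Neumann operator of the ball. By the Schauder theory of the Neumann problem, $\Lambda:C^{2,\alpha}_0\to C^{1,\alpha}_0$ is an isomorphism. It fixes linear functions. The implicit function theorem thus yields solutions
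\[
\phi_p=n\,p\cdot\theta+O(|p|^2)\qquad\text{in }C^{2,\alpha}_0
\]
of $\mathcal F(\phi_p,p)=0$. By scaling and uniqueness, $R_\rho=\rho\exp\phi_{P/\rho}$ for large $\rho$. This proves the expansion. It also shows that $\rho^{-1}\partial\Omega_\rho$ tends to the unit sphere in $C^2$, so its principal curvatures are eventually positive.

\step{Proof of \textup{(iii)}}
Scale so that $|P|=1$, and suppose that $\Omega_\rho$ is convex. If $\delta=\dist(0,\partial\Omega_\rho)<1$, then $\Omega_\rho\subset\{x\cdot\xi<\delta\}$ for some $\xi\in\Sp$. Thus $R_\rho(\theta)\le\sqrt\delta$ whenever $\theta\cdot\xi\ge\sqrt\delta$. Brownian motion from $P$ hits $\{|x|\le\sqrt\delta\}$ with probability $\delta^{(n-2)/2}$, so
\[
\sigma\{\theta:\theta\cdot\xi\ge\sqrt\delta\}\le\delta^{(n-2)/2}.
\]
This bounds $\delta$ below by a positive constant depending only on $n$.

The same holds for $\delta'=\dist(P,\partial\Omega_\rho)$. Indeed, there is a supporting hyperplane at distance $\delta'$ from $P$. As $\delta'\to0$, Brownian motion reaches it before leaving $B(P,\sqrt{\delta'})$ with probability tending to one, while the solid angle of this ball from $0$ tends to zero.

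By convexity, $\Omega_\rho$ contains a neighborhood of the segment $[0,P]$ whose width depends only on $n$. Monotonicity of the Green's function in the domain, together with \eqref{eq:ray} at $\theta=-P$, now gives
\[
\log\rho-H_{n-2}=\int_0^\infty G_{\Omega_\rho}(-rP,P)\,r^{n-3}\,dr\ge c_n>0.\qedhere
\]
\end{proof}

We end with the planar part of the question in \cite{KTH}, where conformal mapping gives the domains explicitly. The argument is elementary and may well be known.

\begin{example}{The plane}
Let $\Omega\subset\mathbb C$ be a bounded convex domain containing $Q=0$ and $P>0$. Suppose that the harmonic measure at $P$ is the normalized angle from $0$. Let $f$ map the unit disk conformally onto $\Omega$, with $f(0)=P$. After a rotation of the disk, the hypothesis says that $\arg f(e^{it})=t$. Thus $f(w)/w$ is positive on the unit circle. By reflection,
\[
f(w)=P+bw+Pw^2,\qquad b>2P.
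\]
Conversely, each such polynomial is univalent in the disk and satisfies $\arg f(e^{it})=t$. Its image is bounded by the lima\c con
\[
R(\theta)=b+2P\cos\theta.
\]
Since $R^2+2R'^2-RR''=b^2+8P^2+6bP\cos\theta$, the lima\c con is convex exactly when $b\ge4P$. These are therefore all the bounded convex plane examples.

The geometric mean radius is $\rho=\frac12\big(b+\sqrt{b^2-4P^2}\big)$. As $b$ ranges over $(2P,\infty)$, it ranges over $(P,\infty)$, in agreement with the bound $\rho>e^{H_{n-2}}|P|$ at $n=2$.
\end{example}

\end{document}
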